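\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,enumerate}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\def\reg{\operatorname{reg}}
\def\Nset{{\mathbb N}}
\def\Zset{{\mathbb Z}}
\def\mfr{{\mathfrak m}}
\def\ol{\overline}

\begin{document}

\title{\textsc{Optimal regularity bounds for monomial curves in terms of residue classes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the projective monomial curve with exponents $0=a_0<a_1<\cdots<a_k=d$ and coordinate ring $K[S]$. Suppose that the exponents occupy $\rho_1$ residue classes modulo $m_1=a_1$ and $\rho_2$ classes modulo $m_2=d-a_{k-1}$. For $\rho_1=\rho_2=k$, Hoa and Tien (2026) bounded $\reg(K[S])$ by a quantity which can be as large as about $6d/k$. We prove, without any hypothesis, that $\reg(K[S])\le 2d/\min\{\rho_1,\rho_2\}+2$. This is optimal up to the additive constant, also under their hypothesis. We then determine the dependence on the multiplicities: if $m_1,m_2\ge2$, the regularity exceeds $\max_i\frac{d}{m_i}\lceil\frac{m_i}{\rho_i-1}\rceil$ by at most an absolute constant, and the coefficient $\frac1m\lceil\frac m{\rho-1}\rceil$ cannot be lowered for any pair $(m,\rho)$. The same bounds hold for the sumsets regularity.
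\end{abstract}

\section{Introduction}

Fix coprime integers $0=a_0<a_1<\cdots<a_k=:d$, where $k\ge3$, and let $S\subseteq\Nset^2$ be generated by the points $(a_i,d-a_i)$. Over any field $K$, the ring $K[S]$ is the coordinate ring of a monomial curve $C\subset\mathbb P^k_K$ of degree $d$, and $\reg(C)=\reg(K[S])+1$. Gruson, Lazarsfeld and Peskine \cite{GLP} proved $\reg(K[S])\le d-k+1$. L'vovsky \cite{Lv} replaced $d-k$ by the sum of the two largest gaps $a_i-a_{i-1}-1$, and for smooth curves the largest gap $\lambda_{\max}$ is enough \cite{HHS}.

A singular curve can have regularity far below its largest gap; for bounds in the singular case see \cite{BGGM,LT,HT}. The multiplicities of $C$ at its two possibly singular points are $m_1:=a_1$ and $m_2:=d-a_{k-1}$. Let $\rho_i$ be the number of residues of $a_0,\ldots,a_k$ modulo $m_i$. Then $\rho_i\le\min\{k,m_i\}$. Hoa and Tien \cite[Theorem 4.13]{HT} treat the case where $a_1,\ldots,a_k$ are distinct modulo $m_1$ and $a_0,\ldots,a_{k-1}$ are distinct modulo $m_2$, that is, $\rho_1=\rho_2=k$. Their bound is
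\begin{equation}\label{EHT}
\reg(K[S])\le 1+\frac{2d+\lambda_{\max}}{k}\Bigl(1+\frac{a_{k-1}-a_1}{d}\Bigr).
\end{equation}
The right-hand side always exceeds $5d/(2k)$ and can be asymptotic to $6d/k$.

Our first aim is to remove the hypothesis and to find the correct coefficient. We show in Theorem \ref{Explicit} that every monomial curve satisfies
$$\reg(K[S])\le\frac{2d}{\min\{\rho_1,\rho_2\}}+2.$$
This is smaller than (\ref{EHT}) whenever the latter applies. For every $k$ there are infinitely many curves with $\rho_1=\rho_2=k$ and $\reg(K[S])>2d/k-4$, see Example \ref{Ex2}.

The second aim is to find the optimal coefficient for given multiplicities. If $m_1,m_2\ge2$, our main result, Theorem \ref{Main}, states that
$$\reg(K[S])\le\max_{i=1,2}\ \frac d{m_i}\Bigl\lceil\frac{m_i}{\rho_i-1}\Bigr\rceil+c_0$$
with an absolute constant $c_0$. A smooth end contributes $\lambda_{\max}+1$ to the maximum instead. Example \ref{Ex1} shows that the coefficient of $d$ is best possible for every pair $(m,\rho)$. Under the hypothesis of (\ref{EHT}) we obtain in particular $\reg(K[S])\le d/(k-1)+d/\min\{m_1,m_2\}+c_0$. Thus, for large multiplicities, the curve essentially obeys Castelnuovo's bound $\lceil(d-1)/(k-1)\rceil$ for its general hyperplane section.

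The proof of (\ref{EHT}) adds up two degrees, one for each end of the curve, at which a whole Ap\'ery set has been reached. We only ask that the two ends together reach more than $d$ residues modulo $d$. The number of residues reached from one end is bounded below by a linear function of the degree, so the sum is replaced by a maximum. Several ingredients are classical. The use of Kneser's theorem modulo a generator goes back to Erd\H os and Graham \cite{EG} and Selmer \cite{Se}, and counting in intervals of length $d$ to Dixmier \cite{Di}. The partial sums argument in Lemma \ref{Short} is close to those in \cite{GW,Lev}. The number $\lceil m/(\rho-1)\rceil$ is Shepherdson's bound \cite{Sh} for the length of a shortest zero-sum sequence formed from $\rho-1$ given residues modulo $m$.

The paper is arranged as follows. Section \ref{Res} contains the counting lemmas. In Section \ref{Loc} we prove a vanishing criterion for local cohomology and deduce the explicit bound. Section \ref{Breg} is devoted to the main theorem. The examples and the application to sumsets are in Section \ref{Appl}.

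\section{Residue classes and sumsets}\label{Res}

Intervals are intervals of integers, although their endpoints may be real. For $P\subseteq\Zset$ we put $P_{\le x}:=\{p\in P\mid p\le x\}$, and define $P_{\ge x}$ likewise.

Let $A\subset\Nset$ be a finite set with $0\in A$ and $\gcd(A)=1$. Denote its least positive element by $m$ and its largest element by $d$, and set $D:=d/m$. For real $t\ge0$, $tA$ is the set of sums of $\lfloor t\rfloor$ elements of $A$, and $Q_t:=\{0,m,\ldots,\lfloor t\rfloor m\}\subseteq tA$. For $n$ in the semigroup $\langle A\rangle$, the degree $\delta(n)$ is the least $t\in\Nset$ with $n\in tA$. Note that $\delta(n)\le n/m$. A bar denotes the image in $G:=\Zset/m\Zset$, and $\rho:=|\ol A|$.

We write $\|P\|$ for the number of residues of $P$ modulo $d$. Then
\begin{equation}\label{Conc}
i\longmapsto\|P+Q_i\|\quad\text{is non-decreasing and concave on }\Nset.
\end{equation}
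Indeed, if a residue $y$ first appears at step $i+1\ge2$, then $y-m$ first appears at step $i$.

Kneser's theorem \cite[Chapter 4]{Na} states that if $B_1,\ldots,B_j$ are non-empty subsets of a finite abelian group and $H$ is the stabilizer of their sum, then
\begin{equation}\label{Kn}
|B_1+\cdots+B_j|\ge|H|+\sum_{i=1}^j\bigl(|B_i+H|-|H|\bigr).
\end{equation}
If $B$ meets two cosets of $H$, then $|B+H|-|H|\ge|B|/2$. Hence
\begin{equation}\label{Cov}
\text{if $0\in B$ and $B$ generates a finite abelian group $G'$, then $jB=G'$ for all integers $j\ge2|G'|/|B|$.}
\end{equation}

For a proper subgroup $H$ of $G$ let $\kappa(H):=|\ol A+H|-|H|$. This is a positive multiple of $|H|$, and $\kappa(H)\ge\rho/2$. We call a positive integer $\beta$ a \emph{covering number} if $\beta\kappa(H)\ge m$ for all proper subgroups $H$. By (\ref{Kn}) we then have $\beta\ol A=G$. The integer $\lfloor2m/\rho\rfloor$ is a covering number: with $g=m/|H|$ and $q=\kappa(H)/|H|\in[1,g-1]$,
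$$\Bigl\lceil\frac gq\Bigr\rceil\le\frac{g+q-1}q\le\frac{2g}{q+1}\le\frac{2m}\rho .$$

We say that $Z\subseteq\Nset$ is \emph{rich up to} $x$ if $0\in Z$, $Z+m\subseteq Z$, and $j\ol A\subseteq\ol{Z_{\le jd}}$ for all integers $0\le j<x/d$. For instance, $\langle A\rangle$ is rich up to every $x$.

\begin{Lemma}\label{Window}
Let $x\in\Nset$, let $Z$ be rich up to $x$, and put $W:=A+(A+Z)_{\le x}$. For $\xi\in[1,d]$ write $x+\xi=jd+\eta$ with $\eta\in[1,d]$, and set
$$B_\xi:=\begin{cases}\ol{A\cap[\xi,x+\xi]}&\text{if }j=0,\\[2pt]
\ol{A_{\ge\xi}}+\ol{A_{\le\eta}}+(j-1)\ol A&\text{if }j\ge1.\end{cases}$$
Then $W$ contains every $y\in(x+\xi-m,x+\xi]$ with $\ol y\in B_\xi$, and $m\|W\|\ge\sum_{\xi=1}^d|B_\xi|$.
\end{Lemma}

\begin{proof}
Such a $y$ is congruent modulo $m$ to a number $a+w\le x+\xi$ with $a\in A_{\ge\xi}$ and $w\in A+Z$. Here $w=0$ if $j=0$, and $w\in A_{\le\eta}+Z_{\le(j-1)d}$ otherwise. Hence $y-a\in w+m\Nset\subseteq A+Z$ and $y-a\le x$, so $y\in W$. The inequality follows, since the $d$ intervals $(x+\xi-m,x+\xi]$ together cover each residue modulo $d$ exactly $m$ times.
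\end{proof}

\begin{Lemma}\label{Growth}
Let $\beta$ be a covering number, $x\ge0$ a real number, and $Z$ rich up to $x$.
\begin{enumerate}[(i)]
\item If $x\ge\beta d$, then $(\beta d,\beta d+d]\subseteq A+(A+Z)_{\le\beta d}$.
\item $\|4A+Z_{\le x}\|\ge\min\{d,x/\beta\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $1\le j\le\min\{\beta,\lceil x/d\rceil\}$. Apply Lemma \ref{Window} to the number $jd$ and the set $Z':=Z_{\le(j-1)d}+m\Nset\subseteq Z$. Here $\eta=\xi$, so $A_{\ge\xi}\cup A_{\le\eta}=A$. If $B_\xi\neq G$ has stabilizer $H$, then (\ref{Kn}) gives $|B_\xi|\ge j\kappa(H)$. Thus $|B_\xi|\ge jm/\beta$ in all cases. For $j=\beta$ this proves (i), and also (ii) for $x\ge\beta d$. Since $Z'_{\le jd}\subseteq Z_{\le(j-1)d}+Q_{\lceil D\rceil}$, it also gives
$$\|2A+Z_{\le jd}\|\ge jd/\beta,\qquad\|2A+Z_{\le(j-1)d}+Q_{\lceil D\rceil}\|\ge jd/\beta .$$
Now let $x=(j-1+\theta)d\le\beta d$ with $0<\theta\le1$, and put $i:=\lceil\theta\lceil D\rceil\rceil<\theta D+2$. Use (\ref{Conc}) to interpolate between the first inequality for $j-1$, which is trivial if $j=1$, and the second for $j$. We get $\|2A+Z_{\le(j-1)d}+Q_i\|\ge x/\beta$, and this set lies in $4A+Z_{\le x}$.
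\end{proof}

\begin{Lemma}\label{Half}
For $t\in\Nset$, the set $tA\cap[tm,tm+d)$ is non-empty and has at least $\min\{d,t\rho/2\}$ elements. If $m$ is prime, it has at least $\min\{d,tm/\gamma\}$ elements, where $\gamma=\lceil m/(\rho-1)\rceil$.
\end{Lemma}

\begin{proof}
The case $t=0$ is clear. For $t\ge1$ use Lemma \ref{Window} with $Z=\langle A\rangle$ and $x=tm-1$. Then $W\subseteq tA$ and $W_{\le x}+d\subseteq W$, so every residue of $W$ modulo $d$ occurs in $W\cap(x,x+d]$. It therefore suffices to estimate $\|W\|$. Let $\beta=\lfloor2m/\rho\rfloor$. By Lemma \ref{Growth}(i) we may assume $tm\le\beta d$.

Choose a set $R\subseteq A\setminus\{0\}$ of representatives of $\ol A$, and let $\nu_\xi:=|(R+d\Zset)\cap[\xi,\xi+x]|$. Then $\sum_\xi\nu_\xi=tm|R|$ and $\nu_\xi\le\beta|R|\le2m$. We claim that $|B_\xi|\ge\nu_\xi/2$. This is clear if $j=0$ or $B_\xi=G$. Otherwise (\ref{Kn}) gives
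$$|B_\xi|\ge\max\{|R_{\ge\xi}|,|R_{\le\eta}|\}+(j-1)\rho/2,\quad\text{while}\quad\nu_\xi=|R_{\ge\xi}|+|R_{\le\eta}|+(j-1)|R|.$$
This proves the claim, and summing over $\xi$ gives $\|W\|\ge t\rho/2$.

If $m$ is prime, take the covering number $\beta=\gamma$, and let $R$ represent only the $\rho-1$ non-zero classes. If $B_\xi\ne G$, then $|B_\xi|\ge\nu_\xi$: for $j\ge1$ this is (\ref{Kn}) with $H=0$, because $\ol{A_{\le\eta}}$ also contains $0$. Since $\nu_\xi\le\gamma|R|$ and $m\le\gamma|R|$, in all cases $|B_\xi|\ge\nu_\xi m/(\gamma|R|)$. We sum again.
\end{proof}

\section{Vanishing of local cohomology modules}\label{Loc}

We return to the curve. Let $A_1:=\{a_0,\ldots,a_k\}$ and $A_2:=d-A_1$. The invariants $m,\rho$ of $A_i$ are $m_i,\rho_i$. Let $F_i$ be the largest integer not in $\langle A_i\rangle$, let $\mfr$ be the maximal homogeneous ideal of $K[S]$, and let $a_j(K[S])$ be the top degree of $H^j_\mfr(K[S])$. Then
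$$\reg(K[S])=\max\{a_1(K[S])+1,\ a_2(K[S])+2\}.$$
We use two known facts, see \cite[Section 3 and Lemma 4.2]{HT}. First, $H^1_\mfr(K[S])_h$ has a basis indexed by the integers $n$ such that
\begin{equation}\label{Hole}
n\in\langle A_1\rangle,\qquad hd-n\in\langle A_2\rangle,\qquad n\notin hA_1 .
\end{equation}
The last condition is equivalent to $hd-n\notin hA_2$. Second, $a_2(K[S])\le(F_1+F_2)/d$.

\begin{Proposition}\label{Pair}
Let $h\ge1$ be an integer. For $i=1,2$ let $x_i(0)\le\cdots\le x_i(h-1)$ be real numbers and $P_i(t):=tA_i\cap(x_i(t)-d,x_i(t)]$. Assume that
\begin{enumerate}[(i)]
\item $|P_1(t)|+|P_2(h-1-t)|>d$ for all $t\in[0,h-1]$;
\item $\langle A_i\rangle_{\le x_i(h-1)-d}\subseteq hA_i$ for $i=1,2$.
\end{enumerate}
Then $H^1_\mfr(K[S])_h=0$ and $F_1+F_2<(h-2)d$. In particular, if such numbers exist for every $h\ge h_0$, where $h_0$ is a positive integer, then $\reg(K[S])\le h_0$.
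\end{Proposition}

\begin{proof}
Suppose that $n$ satisfies (\ref{Hole}). By (i), for each $t$ there are $y_t\in P_1(t)$ and $z_t\in P_2(h-1-t)$ with $y_t-z_t\equiv n\pmod d$. Put
$$n_t:=y_t+\bigl((h-1-t)d-z_t\bigr)\in(h-1)A_1 .$$
All $n_t$ are congruent to $n$ modulo $d$. By monotonicity, $y_t-y_{t+1}<d$ and $z_{t+1}-z_t<d$. So $n_t-n_{t+1}<3d$, and therefore $n_t-n_{t+1}\le2d$.

By (ii), $n>x_1(h-1)-d$ and $hd-n>x_2(h-1)-d$. As $y_0=z_{h-1}=0$, this yields $n_{h-1}<n+d$, hence $n_{h-1}\le n$, and $n_0>n-2d$. The least $t$ with $n_t\le n$ thus satisfies $n_t>n-2d$. Then $n\in\{n_t,n_t+d\}\subseteq hA_1$, a contradiction.

Since $|P_2(0)|\le1$, condition (i) shows that $(h-1)A_1$ contains $d$ consecutive integers $y-d+1,\ldots,y$. Reflecting them gives $d$ consecutive integers in $(h-1)A_2$. Hence $F_1\le y-d$ and $F_2<(h-1)d-y$.
\end{proof}

For $i=1,2$ we define
$$s_i:=\frac d{m_i}\Bigl\lceil\frac{m_i}{\rho_i-1}\Bigr\rceil\quad\text{if }m_i\ge2,\qquad s_i:=\lambda_{\max}+1\quad\text{if }m_i=1.$$
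Note that $m_i\ge2$ implies $\rho_i\ge2$, because the exponents are coprime.

\begin{Theorem}\label{Explicit}
Every projective monomial curve satisfies
$$\reg(K[S])\le\frac{2d}{\min\{\rho_1,\rho_2\}}+2 .$$
If $m_1$ and $m_2$ are primes, then $\reg(K[S])\le\max\{s_1,s_2\}+2$.
\end{Theorem}

\begin{proof}
Write the claimed bound as $s+2$, and take $x_i(t)=tm_i+d-1$. Condition (ii) of Proposition \ref{Pair} holds since an element $n\in\langle A_i\rangle$ has degree at most $n/m_i$. By Lemma \ref{Half}, $P_i(t)$ is non-empty and $|P_i(t)|\ge\min\{d,td/s\}$. So (i) holds when $h-1>s$, and we may take $h_0=\lfloor s\rfloor+2$.
\end{proof}

\begin{Remark}
Assume $\rho_1=\rho_2=k$, and let $w=a_{k-1}-a_1\ge1$. Then $d=m_1+m_2+w>2k$ and $\lambda_{\max}\ge(d-w)/2-1$. So the bound (\ref{EHT}) is at least
$$1+\frac{2d+\lambda_{\max}+2w}k>1+\frac{5d}{2k}>\frac{2d}k+2.$$
\end{Remark}

\section{The optimal bound on Castelnuovo--Mumford regularity}\label{Breg}

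We now extend the second bound of Theorem \ref{Explicit} to arbitrary multiplicities. For composite $m$ the set $\ol A$ may be close to a union of cosets, and then the sets $j\ol A$ grow too slowly. We shall see that in this situation $A$ contains larger elements which can replace $m$, and that the resulting saving in degree makes up for the loss.

We use the notation of Section \ref{Res}. The symbol $O(1)$ stands for a quantity bounded by an absolute constant.

\begin{Definition}
Let $c$ be a positive integer. A real number $s\ge1$ is \emph{$c$-admissible} for $A$ if there is a non-decreasing real function $x(t)$ of the real variable $0\le t\le s$, with $x(s)\ge sm$, such that
\begin{enumerate}[(a)]
\item $|(t+c)A\cap(x(t)-d,x(t)]|\ge td/s$ for all $t$;
\item $\delta(n)\le s+c$ for all $n\in\langle A\rangle_{\le x(s)}$.
\end{enumerate}
When we assert that $s$ is \emph{admissible}, we mean that this holds with an absolute constant $c$.
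\end{Definition}

From (b), and from (a) with $t=s$, we get
\begin{equation}\label{Tail}
\delta(n)\le s+c+1+\max\{0,n-x(s)\}/d\qquad\text{for all }n\in\langle A\rangle .
\end{equation}

\begin{Lemma}\label{Speed}
Let $\beta$ be a covering number and $m\le V\le d$. Suppose that $Z\subseteq\langle A\rangle$ is rich up to $\beta d$ and that $\delta(z)\le z/V+O(1)$ for $z\in Z$.
\begin{enumerate}[(i)]
\item For $0\le x\le\beta d$, at least $x/\beta$ elements of $(x+3d,x+4d]$ lie in $(x/V+O(1))A$.
\item $(\beta d,\beta d+4d]\subseteq(\beta d/V+O(1))A$.
\end{enumerate}
Moreover, $\beta D$ is admissible for every covering number $\beta$.
\end{Lemma}

\begin{proof}
Let $y\le x+4d$ lie in $4A+z+id$, where $z\in Z_{\le x}$ and $i\in\Nset$. Then $i\le4+(x-z)/V$, so $\delta(y)\le x/V+O(1)$. Now (i) and (ii) follow from Lemma \ref{Growth}. For the last assertion take $Z=\langle A\rangle$, $V=m$ and $x(t)=tm+4d$.
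\end{proof}

Until Theorem \ref{Main} we assume $m\ge2$, fix an integer $\gamma$ with $m\le\gamma(\rho-1)$, and put $s:=\gamma D$. Our task is to show that $s$ is admissible.

For a proper subgroup $H$ of $G$ define $e(H)<1$ by
$$\kappa(H)=\rho-1-e(H)|H| .$$
Let $e:=\max_He(H)$. The zero subgroup shows that $e\ge0$. From now on we put
$$\beta:=\gamma+\lfloor\gamma e\rfloor\le2\gamma-1 .$$
This is a covering number. Indeed, $m-\gamma\kappa(H)$ is a multiple of $|H|$ not exceeding $\gamma e|H|$, so it is at most $\lfloor\gamma e\rfloor\kappa(H)$.

The \emph{rows} of $A$ with respect to $H$ are the non-empty sets of the form $\{a\in A\mid\ol a\in y+H\}$, $y\in G$. We denote the row containing $0$ and $m$ by $A_H$, and its largest element by $d_H$.

\begin{Lemma}\label{Rows}
Let $H$ be a proper subgroup with $\varepsilon:=e(H)>0$.
\begin{enumerate}[(i)]
\item Every row has at least $\varepsilon|H|+1$ residues modulo $m$. It contains an element $\ge(1+\varepsilon)m$ and an element $\le d-\varepsilon m$.
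\item If $R\ne R'$ are rows, then $\ol R+\ol{R'}$ is a full coset of $H$.
\item In any sum of elements of $A$ one can reserve at most $3/\varepsilon$ terms with the following property. However the other terms are changed within their rows, the reserved terms can be changed so as to restore the residue of the sum modulo $m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The set $(\ol A+H)\setminus\ol A$ has $(1-\varepsilon)|H|-1$ elements. This gives the count in (i), and also $|\ol R|+|\ol{R'}|>|H|$, which implies (ii). A row thus has at least $\varepsilon|H|+1$ elements in $[m,d]$. They are congruent modulo $m/|H|$, so two of them differ by at least $\varepsilon m$. This proves (i).

For (iii), if two terms lie in different rows, reserve them and use (ii). If all terms lie in one row $R$, reserve $j:=\lceil2/\varepsilon\rceil\le3/\varepsilon$ of them, or all if there are fewer. This suffices because, by (i) and (\ref{Cov}), $j\ol R$ is a full coset of the subgroup generated by $\ol R-\ol R$.
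\end{proof}

\begin{Lemma}\label{Short}
If $n\in\langle A\rangle$ and $\delta(n)\ge s+3$, then $n\in\beta A+m\Nset$.
\end{Lemma}

\begin{proof}
We have $n\ge sm=\gamma d$, so we may assume $\ol n\notin\gamma\ol A$. Let $H$ be the stabilizer of $\gamma\ol A$, let $\varepsilon=e(H)$, and let $u\ge1$ be the number of cosets of $H$ missed by $\gamma\ol A$. By (\ref{Kn}), $u|H|\le m-|H|-\gamma\kappa(H)$, so $u\le\gamma\varepsilon-1$. In particular $\varepsilon>0$ and $\gamma+u\le\beta$.

Write $n$ as a sum of $\delta(n)$ positive elements of $A$. We claim that some subsum $p$ with at most $u$ terms satisfies $\ol{n-p}\in\gamma\ol A$. Take a shortest subsum, possibly empty, whose residue lies in $\ol n+H$. If it has at most $u$ terms, it will do, since $H\subseteq\gamma\ol A$. Otherwise its partial sums with $0,1,\ldots,u$ terms lie in distinct cosets by minimality, and one of them will do.

By Lemma \ref{Rows}(i) and (iii), there is $z\in\gamma A$ with $z\equiv n-p\pmod m$ and
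$$z\le\gamma d-(\gamma-3/\varepsilon)\varepsilon m=(s+3-\gamma\varepsilon)m\le(\delta(n)-u)m\le n-p .$$
Hence $n\in p+z+m\Nset\subseteq\beta A+m\Nset$.
\end{proof}

If $\gamma e<1$, then $\beta=\gamma$, and $s$ is admissible by Lemma \ref{Speed}. If $\gamma e\ge1$, we fix $H$ with $e(H)=e$, put $M:=10^5$, and call $A$
\begin{itemize}
\item \emph{narrow} if $d_H\le Mm$;
\item \emph{intermediate} if $Mm<d_H\le\gamma ed/100$;
\item \emph{wide} if $d_H>\max\{Mm,\gamma ed/100\}$.
\end{itemize}
In all three cases, Lemma \ref{Rows}(i) and (\ref{Cov}) show that
\begin{equation}\label{Group}
j_0\ol{A_H}\ \text{ is the subgroup generated by }\ol{A_H},\qquad\text{where }j_0:=\lceil2/e\rceil\le3/e .
\end{equation}

\begin{Lemma}\label{Narrow}
If $A$ is narrow, then $s$ is admissible.
\end{Lemma}

\begin{proof}
Put $V:=(1+e)m$. Then $V\le d_H$ and $\beta d\le sV$. By (\ref{Group}), every $y\in m\Nset$ can be written as $y'+id_H$ with $i\in\Nset$, $y'\in\langle A_H\rangle$ and $y'<(j_0+1)d_H\le4Mm/e$. Therefore
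\begin{equation}\label{Mult}
\delta(y)\le y'/m+i\le y/V+ey'/m\le y/V+4M\qquad(y\in m\Nset).
\end{equation}
Call $b\in A$ \emph{small} if $0<b<V$, and call $1-b/V$ its \emph{excess}. The excess is at most $e$. If $z$ is written as a sum of elements of $A$, then $\delta(z)-z/V$ is at most the total excess of the small terms. By Lemma \ref{Rows}, every class of $j\ol A$ is represented by a sum of $j$ elements of which at most $3/e$ are small. Hence
$$Z:=\{z\in\langle A\rangle\mid\delta(z)\le z/V+3\}+m\Nset$$
is rich up to $\beta d$, and Lemma \ref{Speed} applies by (\ref{Mult}). It gives (a) with $x(t)=t\beta d/s+4d$, and (b) for $n>\beta d$.

It remains to treat $n\le\beta d$ with $\delta(n)\ge s+3$. By Lemma \ref{Short}, $n\in b_1+\cdots+b_\beta+m\Nset$ with $b_j\in A$. Reserve terms as in Lemma \ref{Rows}(iii), and let $b_1,\ldots,b_r$ be the small terms which are not reserved. If $\sum_{j\le r}(d-b_j)<\beta d-n$, keep this representation. Otherwise let $r'\ge0$ be least with $\sum_{j\le r'}(d-b_j)\ge\beta d-n$. Replace $b_{r'+1},\ldots,b_r$ by elements $\ge V$ of their rows, and restore the residue. The new sum is at most $\beta d-\sum_{j\le r'}(d-b_j)\le n$, so it again differs from $n$ by an element of $m\Nset$.

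The excess of a small $b$ is at most $(d-b)/V$. So in both cases the total excess is at most $(\beta d-n)/V+4$. With (\ref{Mult}) this gives $\delta(n)\le\beta d/V+O(1)\le s+O(1)$.
\end{proof}

In the other two cases, condition (a) comes from long arithmetic progressions.

\begin{Lemma}\label{Prog}
Assume $D\ge10$. Let $\ell,L$ be positive integers with $40\ell\le L\le\min\{s/2,\ell D\}$ and $e\ell\le800$. Suppose that $(J\ell)A+Q_L$ contains a translate of $Q_{JL}$ for every integer $J\ge1$. Then {\rm(a)} holds with an absolute constant $c$ and a non-decreasing function $x$ such that $sm\le x(s)\le(s/4+5)d$.
\end{Lemma}

\begin{proof}
For $t<80\ell$ put $x(t):=t\beta d/s+4d$. Lemma \ref{Speed}(i), with $Z=\langle A\rangle$ and $V=m$, provides at least $td/s$ elements of $(x(t)-d,x(t)]$ of degree at most $t(1+e)+O(1)=t+O(1)$.

For $t\ge80\ell$ put $x(t):=(t/4+5)d$. Since $m\le\beta d/s\le2m\le d/4$, the function $x$ is non-decreasing and $x(s)$ lies in the stated range. Let
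$$i:=\min\{L,\lceil t/2\rceil\},\qquad J:=\lceil2t/i\rceil\le4+2t/L .$$
Then $2J\ell\le t/5$. As $L\le\ell D$, the set $(J\ell)A+m\Nset$ is rich up to $JLm$. The hypothesis and Lemma \ref{Growth}(ii) give
$$\|(2J\ell+4)A+Q_L\|\ge\|(J\ell+4)A+Q_{JL}\|\ge\min\{d,JLd/(2s)\}.$$
By (\ref{Conc}), the set $P:=(2J\ell+4)A+Q_i$ satisfies
$$\|P\|\ge\min\{id/L,\ Jid/(2s)\}\ge td/s.$$
Its elements have degree at most $t/5+t/2+5$, and they do not exceed $(t/5+4)d+(t/2+1)m\le x(t)$. Adding at most $t/4+5$ copies of $d$ moves each of them into $(x(t)-d,x(t)]$, with degree at most $t+10$.
\end{proof}

\begin{Lemma}\label{Inter}
If $A$ is intermediate, then $s$ is admissible.
\end{Lemma}

\begin{proof}
By (\ref{Group}) there is $z\in j_0A_H$ such that $\mu:=j_0d_H+z$ is divisible by $m$. Put $\ell:=2j_0\le6/e$ and $L:=\mu/m$. Then $\mu\in\ell A$, so $Q_{JL}\subseteq(J\ell)A+Q_L$ for all $J$. Moreover
$$40\ell\le j_0M\le L\le\ell d_H/m\le\min\{\ell D,\ 6s/100\}.$$
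Thus Lemma \ref{Prog} gives (a).

For (b), let $n\in\langle A\rangle$ with $n\le(s/4+5)d$ and $\delta(n)\ge s+3$. Then $n\in\beta A+d\Nset+y$ for some $y\in m\Nset$ with $y<(\beta+1)d\le2sm$. This follows from Lemma \ref{Short} if $n<\beta d$, and from $\beta\ol A=G$ otherwise. We have $\delta(y)\le L+\ell y/\mu\le L+2s\ell/L\le s/4$ and $\beta\le2s/M$. Hence $\delta(n)\le s/2+n/d\le s+5$.
\end{proof}

\begin{Lemma}\label{Wide}
If $A$ is wide, then $s$ is admissible.
\end{Lemma}

\begin{proof}
Here $D>M$ and $d_H>d/100$. Also $\gamma e<100$, so $\beta<\gamma+100$. Let $a\in A\setminus A_H$. From an integer $y\ge2d$ with $\ol y\in\ol a+H$ subtract copies of $d_H$ until it lies in $[2d,3d)$. Lemma \ref{Rows}(ii), applied to $A_H$ and the row of $a$, then gives
\begin{equation}\label{Row1}
y\in(2+100y/d)A+Q_{3D}.
\end{equation}
A number $y\in a+m\Nset$ with $y<2d$ lies in $A+Q_{2D}$. Consequently,
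\begin{equation}\label{Row2}
\delta(n)\le r+1+100n/d+3D\quad\text{if }n\in b_1+\cdots+b_r+m\Nset\text{ with }b_j\in A\text{ not all in }A_H .
\end{equation}

We next construct a chain $A=A^{(0)}\supsetneq A^{(1)}\supsetneq\cdots\supsetneq A^{(p)}$ of sets containing $0$ and $m$. All notions are applied to $A^{(i)}$ after division by its greatest common divisor, always with the same $\gamma$. As long as $A^{(i)}$ is wide and $\max A^{(i)}>d/2$, let $A^{(i+1)}$ be its row containing $0$. The condition $m\le\gamma(\rho-1)$ is inherited at each step, because $|H|\le\gamma e|H|\le\gamma(|\ol{A_H}|-1)$.

Let $A':=A^{(p)}$ be the last set, $g':=\gcd(A')$ and $d':=\max A'$. Then $d'>d/200$. Put $s':=\gamma d'/m$ if $A'$ is not wide. Otherwise $d'\le d/2$, and we put $s':=2\gamma d'/m$; recall that $2\gamma$ is a covering number. In both cases $s'\le s$, and $s'$ is admissible for $A'/g'$ by Lemma \ref{Speed}, \ref{Narrow} or \ref{Inter}. The constant does not depend on the length of the chain. Let $x'$ be $g'$ times the corresponding function. Then $x'(s')\ge s'm$, and (\ref{Tail}) gives
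\begin{equation}\label{Sub}
\delta(n)\le s'+O(1)+\max\{0,n-x'(s')\}/d'\qquad\text{for }n\in\langle A'\rangle .
\end{equation}

\medskip\noindent\textbf{Case a.} $\gamma\le5$. Then $\beta\le9$, so $9A$ contains a complete residue system $B$ modulo $g'$. For $t\le s'$ there is a set $P\subseteq(t+O(1))A'$ consisting of at least $td'/(s'g')$ multiples of $g'$ in $(x'(t)-d',x'(t)]$. The set $P+B+d'\Zset$ has period $d'$ and density at least $t/s'$. By averaging, some $d$ consecutive integers in $(x'(t)+9d,x'(t)+11d]$ include at least $td/s'$ of its elements. Each of them lies in $P+B+id'$ with $0\le i\le12d/d'\le2400$. Adding $d$ where necessary, we obtain (a) with $x(t):=x'(\min\{t,s'\})+11d$. Note that $x(s)\ge11d\ge sm$.

If $n\le x(s)$ and $\delta(n)\ge s+3$, then Lemma \ref{Short} gives $n\in9A+y$ with $y\in m\Nset\subseteq\langle A'\rangle$. Now (b) follows from (\ref{Sub}) applied to $y$.

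\medskip\noindent\textbf{Case b.} $\gamma\ge6$. Put $\ell:=800$ and $L:=\lfloor3D\rfloor\le s/2$. Choose $y_0\in[2d,3d)$ with $y_0\equiv a\pmod m$. The elements of $y_0+Q_{JL}$ are at most $6Jd$, so by (\ref{Row1}) they lie in $(J\ell)A+Q_L$. Thus Lemma \ref{Prog} gives (a).

For (b), let $n\in\langle A\rangle$ with $n\le(s/4+5)d$. If $n\ge(\beta+1)d$, subtract copies of $d$ to reach $n'\in[(\beta+1)d,(\beta+2)d)$. Since $\beta\ol A=G$, we have $n'\in a+\beta A+m\Nset$. By (\ref{Row2}), $\delta(n')\le101(\beta+2)+3D\le3s/4$. Hence $\delta(n)\le s+5$.

Finally, let $n<(\beta+1)d\le2\gamma d$ and $\delta(n)\ge s+3$. We show by induction that $n\in\langle A^{(i)}\rangle$ for all $i\le p$. Suppose that this holds for some $i<p$. The degree of $n$ with respect to $A^{(i)}$ is at least $\delta(n)$. So Lemma \ref{Short}, applied to $A^{(i)}$, writes $n$ as an element of $m\Nset$ plus fewer than $2\gamma$ elements of $A^{(i)}$. If one of these were outside $A^{(i+1)}$, then (\ref{Row2}) for the wide set $A^{(i)}$ would give $\delta(n)\le2\gamma+400\gamma+3D<s$. Thus $n\in\langle A^{(i+1)}\rangle$.

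So $n\in\langle A'\rangle$, and $n<(\beta+1)d\le sm+100d$. By (\ref{Sub}),
$$\delta(n)\le s'+O(1)+\frac{(s-s')m+100d}{d'}\le s+O(1).\qedhere$$
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{Main}
There is an absolute constant $c_0$ such that every projective monomial curve satisfies
$$\reg(K[S])\le\max\{s_1,s_2\}+c_0 .$$
In particular, if $m_1,m_2\ge2$, then
$$\reg(K[S])\le\max_{i=1,2}\frac d{m_i}\Bigl\lceil\frac{m_i}{\rho_i-1}\Bigr\rceil+c_0\le\max_{i=1,2}\Bigl(\frac d{\rho_i-1}+\frac d{m_i}\Bigr)+c_0 .$$
\end{Theorem}

\begin{proof}
There is an absolute constant $c$ such that $s_i$ is $c$-admissible for $A_i$. For $m_i\ge2$ this follows from Lemmas \ref{Speed}, \ref{Narrow}, \ref{Inter} and \ref{Wide}, with $\gamma=\lceil m_i/(\rho_i-1)\rceil$. For $m_i=1$ take $x(t)=d$. Indeed, if $a<a'$ are consecutive in $A_i$, then $A_i+[0,t]$ contains at least the proportion $t/s_i$ of $(a,a']$. This gives (a), and (b) follows from the case $t=s_i$.

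Let $x^{(i)}$ be the corresponding function and $s:=\max\{s_1,s_2\}$. In Proposition \ref{Pair} take
$$x_i(t):=0\ \text{ for }t\le c,\qquad x_i(t):=x^{(i)}(\min\{t-c,s_i\})\ \text{ for }t>c .$$
Then $P_i(t)\ne\emptyset$, the sequence $x_i(t)$ is non-decreasing, and $|P_i(t)|\ge\min\{d,(t-c)d/s\}$. If $h-1>s+2c$, condition (i) follows, and condition (ii) is a consequence of (b). So we may take $h_0=\lfloor s\rfloor+2c+2$.
\end{proof}

\begin{Remark}
The constant $c_0$ is effective but large, and we have not optimized it. We do not know whether the value $2$, obtained in Theorem \ref{Explicit} for prime multiplicities, works in general.
\end{Remark}

\section{Examples and application}\label{Appl}

We first show that the coefficient of $d$ in Theorem \ref{Main} is optimal for every pair $(m,\rho)$.

\begin{Example}\label{Ex1}
Let $2\le\rho\le m$ and $\gamma=\lceil m/(\rho-1)\rceil$. For $d\ge3m$ with $d\equiv\rho-1\pmod m$, take
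$$A_1=\{0,m\}\cup[d-m-\rho+2,\ d-m]\cup\{d\}.$$
Then $m_1=m_2=m$ and $\rho_1=\rho_2=\rho$, so $s_1=s_2=\gamma d/m$. We claim that
\begin{equation}\label{Low}
\reg(K[S])\ge\frac{\gamma(d-m-\rho+1)}m>\frac{\gamma d}m-2\gamma .
\end{equation}
Every element $a>m$ of $A_1$ has a residue $r\in[1,\rho-1]$ modulo $m$, and $a\ge d-m-\rho+1+r$. Let $\mu$ be the least multiple of $m$ which is a non-empty sum of such elements. Their residues add up to at least $m$, so there are at least $\gamma$ terms, and $\mu\ge\gamma(d-m-\rho+1)+m$.

Put $h:=\mu/m-1$. The only way to write $hm$ as a sum of positive elements of $A_1$ is $m+\cdots+m$. Hence $h\cdot(m,d-m)$ lies neither in $S+(0,d)$ nor in $S+(d,0)$. So $K[S]$ has a minimal generator of degree $h$ over the Noether normalization given by $(0,d)$ and $(d,0)$. This implies $\reg(K[S])\ge h$, and (\ref{Low}) follows.
\end{Example}

A small change gives extremal curves which satisfy the hypothesis of Hoa and Tien.

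\begin{Example}\label{Ex2}
Let $k\ge3$, and let $d>k^2$ with $d\equiv k-1\pmod{k(k+1)}$. Take
$$A_1=\{0,k\}\cup[d-2k+2,\ d-k-1]\cup\{d\}.$$
This is the set of Example \ref{Ex1} for $m=\rho=k$, with $d-k$ deleted. It defines a curve in $\mathbb P^k$ with $m_1=k$ and $m_2=k+1$. All residues modulo $k$ occur, and the residues modulo $k+1$ are $0,2,3,\ldots,k$. So $\rho_1=\rho_2=k$. The proof of (\ref{Low}) still applies, and with Theorem \ref{Explicit} it gives
$$\frac{2d}k-4<\reg(K[S])\le\frac{2d}k+2 .$$
For fixed $k$ and $d\to\infty$, the bound (\ref{EHT}) is asymptotic to $6d/k$ on these curves, and L'vovsky's bound is asymptotic to $d$.
\end{Example}

We end with the application to sumsets. The \emph{sumsets regularity} $\sigma(A_1)$ of \cite{GS} is the threshold in Nathanson's structure theorem. From this value of $h$ on, $hA_1$ consists of the non-empty interval $[F_1+1,hd-F_2-1]$, the elements of $\langle A_1\rangle$ below it, and the elements of $hd-\langle A_2\rangle$ above it. Granville and Walker \cite{GW} obtained the threshold $d-k+1$, see also \cite{Lev}. Hoa and Tien \cite[Proposition 5.9]{HT} showed that $\sigma(A_1)$ satisfies L'vovsky's bound.

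\begin{Corollary}
The bounds of Theorems \ref{Explicit} and \ref{Main} hold for $\sigma(A_1)$. In particular,
$$\sigma(A_1)\le\min\Bigl\{\frac{2d}{\min\{\rho_1,\rho_2\}}+2,\ \max\{s_1,s_2\}+c_0\Bigr\}.$$
\end{Corollary}

\begin{proof}
By \cite[Theorem 3.1]{GS}, $\sigma(A_1)$ is the maximum of $\lceil(F_1+F_2+2)/d\rceil$ and the least degree from which the Hilbert function of $K[S]$ agrees with its Hilbert polynomial. The latter is at most $\reg(K[S])$, since $K[S]$ has positive depth. By Proposition \ref{Pair}, both numbers are at most the integer $h_0$ chosen in the proof of the respective theorem.
\end{proof}

\end{document}
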